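\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}

\begin{document}
\title{An exact stability result for $C_{2k+1}$-free graphs\\ that are far from bipartite}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\gamma_2(G)$ be the least number of edges whose deletion makes $G$ bipartite. Ren, Wang, Wang and Yang found the largest $n$-vertex $C_{2k+1}$-free graphs with $\gamma_2(G)\geq g$ for certain $g\leq k(k-1)$. For $k=2$ and for all sufficiently large $k$, we solve this problem exactly whenever $g_0(k)\leq g\leq\delta(k)n^2$. The extremal graphs are blowups of $C_{2k+3}$, which proves a conjecture of Kor\'andi, Roberts and Scott for these $k$. We also show that for large $k$ every $n$-vertex graph of odd girth at least $2k+1$ has $\gamma_2(G)\leq n^2/(2k+1)^2$, as asked by Erd\H{o}s. Finally, we disprove a conjecture of Ren, Wang, Wang and Yang for every $k\geq3$.
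\end{abstract}

\section{Introduction}

All graphs are finite and simple. We write $e(G)$ for the number of edges of $G$ and $e(X,Y)$ for the number of edges between disjoint vertex sets $X$ and $Y$. The neighborhood of $v$ is $N(v)$, and we put $N(X)=\bigcup_{v\in X}N(v)$ and $\deg(v,X)=|N(v)\cap X|$. The set of vertices at distance at most $r$ from $v$ is $B(v,r)$. The {\it odd girth} of a graph is the length of its shortest odd cycle, or equivalently of its shortest odd closed walk. An {\it $\ell$-layering} is a partition of the vertices into possibly empty classes $V_i$, $i\in\mathbb Z_\ell$, such that every edge joins consecutive classes. If all pairs from consecutive classes are edges, the graph is a {\it $C_\ell$-blowup}. The balanced complete bipartite graph on $n$ vertices is $T_2(n)$, and $\gamma_2(G)$ is the least number of edges whose deletion makes $G$ bipartite.

The Tur\'an number of an odd cycle is known exactly.

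\begin{thm}[\cite{FG}]\label{thm-FG}
If $k\geq2$ and $n\geq4k-2$, then an $n$-vertex $C_{2k+1}$-free graph has at most $\lfloor n^2/4\rfloor$ edges.
\end{thm}

Ren, Wang, Wang and Yang determined how this bound drops when $\gamma_2(G)$ is positive but small.

\begin{thm}[\cite{RWWY}]\label{thm-RWWY}
Let $k\geq2$, $1\leq t\leq2k-2$ and $n\geq252t^2k$. Every $n$-vertex $C_{2k+1}$-free graph $G$ with $\gamma_2(G)\geq\gamma_2(K_{t+2})$ satisfies
\[
e(G)\leq\left\lfloor\frac{(n-t-1)^2}{4}\right\rfloor+\binom{t+2}{2}.
\]
Equality holds exactly when $G$ consists of $T_2(n-t-1)$ and $K_{t+2}$ with one common vertex.
\end{thm}

They proved a companion result for vertex deletion. Yan and Peng \cite{YP} described the structure of the graphs above this threshold, Zou, Li and Peng \cite{ZLP} did so for all $n\geq100k$, and Wang and Zhao \cite{WZ} gave versions that count paths and even cycles. In all these results the extremal graph is a bipartite graph with one clique attached, so they concern the range $\gamma_2(G)\leq k(k-1)$.

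For larger $\gamma_2(G)$ there is a general estimate of Roberts and Scott \cite{RS}. Exact results are known for triangle-free graphs, by Erd\H{o}s, Gy\H{o}ri and Simonovits \cite{EGS}, and for larger forbidden cliques, by Kor\'andi, Roberts and Scott \cite{KRS}. The latter authors proposed the following statement for odd cycles.

\begin{conj}[\cite{KRS}]\label{conj-KRS}
For each $k\geq2$ there is $\delta>0$ with the following property. Let $0<\delta_0<\delta$, let $n$ be large, and let $G$ be an $n$-vertex $C_{2k+1}$-free graph with $\delta_0n^2\leq n^2/4-e(G)\leq\delta n^2$. Then some $n$-vertex $C_{2k+3}$-blowup $G^*$ has $e(G^*)\geq e(G)$ and $\gamma_2(G^*)\geq\gamma_2(G)$.
\end{conj}

Let $\mathcal G(n,k)$ be the class of $n$-vertex graphs in which one block is complete bipartite and every other block is a clique on at most $2k$ vertices. The following conjecture would join the two ranges.

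\begin{conj}[\cite{RWWY}]\label{conj-RWWY}
Conjecture \ref{conj-KRS} holds with $\delta_0=0$ if $G^*$ is also allowed to belong to $\mathcal G(n,k)$.
\end{conj}

To state our results we need one construction. Call a pair of integers $(a,b)$ {\it admissible} if $1\leq a\leq b\leq n/(6k)$, and put $s=ka+(k-1)b$. In $T_2(n-s)$ choose $b$-sets $Y_1,Y_2$ on opposite sides and delete the edges between them. Add independent sets $X_1,\ldots,X_{2k-1}$ of sizes $a,b,a,\ldots,b,a$, and completely join consecutive sets in the sequence $Y_1,X_1,\ldots,X_{2k-1},Y_2$. The resulting graph $H_k(n,a,b)$ is a $C_{2k+3}$-blowup, so it is $C_{2k+1}$-free. It has $\gamma_2=ab$ by Fact \ref{fact-blowup} below, and
\begin{equation}\label{eq-H}
e(H_k(n,a,b))=\left\lfloor\frac{(n-s)^2}{4}\right\rfloor+2kab-b^2 .
\end{equation}
Throughout, $k_0$ is a sufficiently large absolute constant.

\begin{thm}\label{thm-main}
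Let $k=2$ or $k\geq k_0$. There are $g_0,\delta>0$, depending only on $k$, such that the following holds for every integer $g$ with $g_0\leq g\leq\delta n^2$. If $G$ is an $n$-vertex $C_{2k+1}$-free graph with $\gamma_2(G)\geq g$, then
\[
e(G)\leq\max\{e(H_k(n,a,b))\colon (a,b)\text{ is admissible and }ab\geq g\},
\]
with equality if and only if $G$ is isomorphic to a graph attaining the maximum.
\end{thm}

When $g\to\infty$ and $g=o(n^2)$, the maximum is $n^2/4-(1+o(1))n\sqrt{k(k-1)g}$.

\begin{cor}\label{cor-KRS}
Conjecture \ref{conj-KRS} is true for $k=2$ and for $k\geq k_0$. For these $k$, the lower bound $\delta_0n^2$ may be replaced by $Cn$, where $C$ depends only on $k$.
\end{cor}

By Theorem \ref{thm-RWWY}, some lower bound of order $n$ is necessary. For $k\geq3$ it remains necessary even if $\mathcal G(n,k)$ is allowed.

\begin{thm}\label{thm-counter}
Conjecture \ref{conj-RWWY} is false for every $k\geq3$.
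\end{thm}

Our method also applies with no assumption on the number of edges. Improving a bound of Bollob\'as, Erd\H{o}s, Simonovits and Szemer\'edi \cite{BESS}, Koml\'os \cite{Komlos} showed that odd girth at least $2k+1$ forces $\gamma_2(G)=O(n^2/k^2)$. Erd\H{o}s \cite{Erdos} asked whether the balanced $C_{2k+1}$-blowup is extremal; for $k=2$ this is his conjecture on making triangle-free graphs bipartite. We answer the question for large $k$.

\begin{thm}\label{thm-girth}
If $k\geq k_0$, then every $n$-vertex graph $G$ of odd girth at least $2k+1$ satisfies $\gamma_2(G)\leq n^2/(2k+1)^2$.
\end{thm}

Cutting along the boundary of a ball is the method of \cite{BESS,Komlos}, and choosing the ball in a weighted metric is standard in work on multicuts \cite{GVY,LR}. The main new step is to cut along two balls at once. Their centers are opposite points of a shortest odd cycle in a metric determined by the degrees, and their radii are coupled so that only one boundary is paid for near that cycle.

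We use the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST}, in the form that an $n$-vertex $K_{t,t}$-free graph has $o(n^2)$ edges for fixed $t$. As in \cite{RWWY}, we find a large bipartite subgraph by means of the following result of Brandt, Faudree and Goddard.

\begin{thm}[\cite{BFG}]\label{thm-BFG}
A non-bipartite $n$-vertex graph with minimum degree at least $(n+2)/3$ has girth $3$ or $4$, and has cycles of all lengths between its girth and the length of its longest cycle.
\end{thm}

\section{Some facts and inequalities}

From now on $k\geq2$, $\ell=2k+1$ and $m=2k-1$.

\begin{fact}\label{fact-blowup}
A blowup of an odd cycle with class sizes $n_i$ has $\gamma_2=\min_i n_in_{i+1}$.
\end{fact}

\begin{proof}
Deleting the edges between two consecutive classes gives the upper bound. If no class is empty, a random choice of one vertex per class spans an odd cycle, which contains any given edge with probability at most $1/\min_i n_in_{i+1}$. This gives the lower bound.
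\end{proof}

\begin{fact}\label{fact-path}
Let $x_1,\ldots,x_m\geq0$. Put $\mu_1=x_2$, $\mu_m=x_{m-1}$ and $\mu_i=\min\{x_{i-1},x_{i+1}\}$ otherwise. Put $\kappa_i=\frac{k-1}{k}$ for odd $i$ and $\kappa_i=\frac{k}{k-1}$ for even $i$. Then $\sum\kappa_i\mu_i\leq\sum x_i$. In particular, if $x_ix_{i+1}\geq g$ for $1\leq i<m$, then $\sum x_i\geq2\sqrt{k(k-1)g}$.
\end{fact}

\begin{proof}
Let $x_j$ be the largest term of odd index. For even $i$, bound $\mu_i$ by $x_{i-1}$ if $i<j$ and by $x_{i+1}$ if $i>j$. This gives
\[
\sum_{i\text{ even}}\mu_i\leq\sum_{i\text{ odd}}x_i-x_j\leq\frac{k-1}{k}\sum_{i\text{ odd}}x_i .
\]
Next let $x_j$ be the smallest term of even index. For odd $i$, bound $\mu_i$ by $x_{i+1}$ if $i<j$ and by $x_{i-1}$ if $i>j$. This gives
\[
\sum_{i\text{ odd}}\mu_i\leq\sum_{i\text{ even}}x_i+x_j\leq\frac{k}{k-1}\sum_{i\text{ even}}x_i ,
\]
and the first assertion follows. For the second, sum the inequalities $x_i+\kappa_i\mu_i\geq2\sqrt{\kappa_ig}$ and use $\sum\sqrt{\kappa_i}=2\sqrt{k(k-1)}$.
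\end{proof}

A {\it rooted graph} is a triangle-free graph $F$ with a set $R$ that is either empty or consists of the ends $p,q$ of an edge. Later $p$ and $q$ will stand for the two sides of a large bipartite subgraph. Vertices outside $R$ are {\it ordinary}, and edges meeting $R$ are {\it root edges}. Put
\[
w(X)=|X\setminus R|,\qquad s=w(V(F)),\qquad d(v)=w(N(v)).
\]
Let $\gamma(X)$ be the least number of monochromatic edges in a $2$-coloring of $F[X\cup R]$ with no monochromatic root edge. Such colorings exist because $N(p)\cap N(q)=\emptyset$. Write $\gamma(F)=\gamma(V(F))$, and put
\[
\Lambda=\ell\ \text{ if }R=\emptyset,\qquad \Lambda=2\sqrt{k(k-1)}\ \text{ if }R\neq\emptyset .
\]

\begin{fact}\label{fact-split}
Partition $V(F)$ into a set $X$ and some sets that induce bipartite graphs. If exactly $h$ edges join different parts and none of them is a root edge, then $\gamma(F)\leq\gamma(X)+h/2$.
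\end{fact}

\begin{proof}
Color $X$ optimally and the other parts properly. Then swap the colors in each part independently with probability $1/2$.
\end{proof}

\begin{lem}\label{lem-layers}
Let $F$ be a rooted graph with an $\ell$-layering $V_0,\ldots,V_{2k}$, labeled so that $p\in V_0$ and $q\in V_{2k}$ if $R\neq\emptyset$. Put $x_i=w(V_i)$, and suppose that $\omega=\sqrt{\gamma(F)}>0$.
\begin{itemize}
\item[(i)] We have $s\geq\Lambda\omega$.
\item[(ii)] If $k\geq100$, and $N$ ordinary vertices $v$ have $d(v)\leq1.9\omega$ and no neighbor in $R$, then $s\geq\Lambda\omega+N/4000$.
\item[(iii)] Fix $k$, and consider a sequence of such graphs with $R\neq\emptyset$ and $s=(1+o(1))\Lambda\omega$. For $1\leq i\leq m$, we have $x_i=(1+o(1))\frac{s}{2k}$ if $i$ is odd and $x_i=(1+o(1))\frac{s}{2k-2}$ if $i$ is even.
\end{itemize}
\end{lem}

\begin{proof}
If $R\neq\emptyset$, let $I=\{1,\ldots,m\}$ and take $\mu_i,\kappa_i$ from Fact \ref{fact-path}. If $R=\emptyset$, let $I=\mathbb Z_\ell$, $\mu_i=\min\{x_{i-1},x_{i+1}\}$ and $\kappa_i=1$. In both cases $\sum_I\kappa_i\mu_i\leq\sum_Ix_i$ and $\sum_I\sqrt{\kappa_i}=\Lambda$.

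For $i\in I$, color the classes other than $V_i$ alternately, so that $V_{i-1}$ and $V_{i+1}$ get different colors. A vertex of $V_i$ with a neighbor in $R$ has a forced color, which creates at most $\mu_i$ monochromatic edges. Every other $v\in V_i$ takes its better color, which creates at most $\min\{\mu_i,d(v)/2\}$. Thus, if $V_i$ contains $N_i$ of the vertices described in (ii),
\begin{equation}\label{eq-layer}
\omega^2\leq(x_i-N_i)\mu_i+N_i\min\{\mu_i,0.95\omega\}\leq x_i\mu_i .
\end{equation}
Hence both terms on the right of
\[
\Delta_i:=x_i+\kappa_i\mu_i-2\sqrt{\kappa_i}\,\omega=\left(x_i-\frac{\omega^2}{\mu_i}\right)+\frac{(\omega-\sqrt{\kappa_i}\,\mu_i)^2}{\mu_i}
\]
are nonnegative. Summing over $I$ gives $s\geq\Lambda\omega+\frac12\sum_{i\in I}\Delta_i+\sum_{i\notin I}x_i$, which proves (i). In (iii) we get $\Delta_i=o(s)$, so $\mu_i=(1+o(1))\omega/\sqrt{\kappa_i}$ and $x_i=(1+o(1))\sqrt{\kappa_i}\,\omega$, as required.

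For (ii) it suffices to show $\Delta_i\geq N_i/2000$. If $\mu_i\geq0.96\omega$, then \eqref{eq-layer} shows that the first term of $\Delta_i$ is at least $N_i/96$. Otherwise $\sqrt{\kappa_i}\,\mu_i\leq0.97\omega$, so the second term is at least $0.0009\,\omega^2/\mu_i$, and $\Delta_i\geq0.0009x_i$.
\end{proof}

\section{Two structure lemmas}

In this section $k$ is large, asymptotic notation refers to $k\to\infty$, and implied constants are absolute. A rooted graph $F$ with $s\geq1$ is {\it critical} if
\begin{equation}\label{eq-critical}
\gamma(F)-\gamma(X)\geq\frac{s^2-w(X)^2}{(\ell+1)^2}\qquad\text{for all }X\subseteq V(F).
\end{equation}
In particular, a critical graph has $\gamma(F)\geq s^2/(\ell+1)^2$ and is not bipartite.

\begin{lem}\label{lem-coarse}
A connected critical rooted graph $F$ of odd girth at least $\ell$ has an $\ell_0$-layering for some odd $\ell_0=\ell-O(\ell^{3/4})$.
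\end{lem}

\begin{proof}
We first show that balls are not too small.

\begin{claim}\label{cl-growth}
For every vertex $v$ and every integer $r$ with $100\leq r\leq\ell/4$, we have $w(B(v,r))=\Omega(r^2s/\ell^2)$.
\end{claim}

\begin{proof}
Put $B_j=B(v,j)$, $L_j=B_j\setminus B_{j-1}$ and $\theta=2s/(\ell+1)^2$. For $j\leq\ell/4$ the graph $F[B_j]$ is bipartite, and for all but at most three values of $j$ no root edge leaves $B_j$. For these $j$, Fact \ref{fact-split} and \eqref{eq-critical} give
\[
w(L_j)w(L_{j+1})\geq\theta\,w(B_j).
\]
Connectivity gives $w(B_2)>0$, so some $j\in\{2,3,4,5\}$ has $w(L_{j+1})\geq\theta$. Thus $w(B_6)\geq\theta$. For all but three values of $j$ with $7\leq j\leq\ell/4$, we obtain $w(B_{j+1})\geq w(B_{j-1})+2\sqrt{\theta w(B_{j-1})}$, and hence $\sqrt{w(B_{j+1})}\geq\sqrt{w(B_{j-1})}+\sqrt\theta/2$. The claim follows.
\end{proof}

For $D>0$ put $\pi(v)=\max\{0,2-d(v)/D\}$, and give each edge $uv$ the {\it $\pi$-length} $(\pi(u)+\pi(v))/2\leq2$. The least $\pi$-length of an odd cycle is continuous in $D$. It is $0$ for small $D$, and its limit as $D\to\infty$ is at least $2\ell$. Fix $D$ so that it equals $\ell$, and let $C$ be an odd cycle of $\pi$-length $\ell$. Let $\rho$ be the distance with respect to $\pi$-lengths, and let $B_\rho(z,r)=\{x\colon\rho(z,x)\leq r\}$. The word ``distance'' will still mean graph distance. We need five observations.

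\begin{itemize}
\item[(a)] The non-root edges inside a set $X$ have total $\pi$-length at most $Dw(X)/2$. This holds because $\pi(v)d(v)\leq D$.

\item[(b)] If $r\leq\ell/2-2$, then $B_\rho(z,r)$ induces a bipartite graph. Otherwise one of its edges and two $\rho$-shortest paths from $z$ form an odd closed walk of $\pi$-length at most $2r+2<\ell$.

\item[(c)] For $1\leq r\leq\ell/10$ and any set $Y$, some $z\in V(C)$ has $w(Y\cap B_\rho(z,r))=O(rw(Y)/\ell)$. Indeed, a path between two vertices of $C$ forms an odd closed walk with one of the two arcs, so on $C$ the function $\rho$ equals the $\pi$-length of the shorter arc. Hence there are $\Omega(\ell/r)$ disjoint such balls.

\item[(d)] For each $z\in V(C)$ there is $z'\in V(C)$ such that every vertex $x$ at distance $j$ from $C$ satisfies $\rho(z,x)+\rho(z',x)\leq\ell/2+1+4j$. To see this, choose $z'$ so that both arcs between $z$ and $z'$ have $\pi$-length at most $\ell/2+1$.

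\item[(e)] Let $\widetilde F$ be the bipartite double cover of $F$, with $w$, $d$ and $\pi$ lifted from $F$. If a path $\widetilde P$ in $\widetilde F$ has $\pi$-length $\mu$ and its ends are at distance $j$, then $w(N(\widetilde P))\geq D(j-\mu/2)$. Indeed, choose $v_0,\ldots,v_j$ on $\widetilde P$ with $v_i$ at distance $i$ from the first vertex. No vertex is adjacent to three of them, and $\sum d(v_i)\geq D\sum(2-\pi(v_i))\geq D(2j-\mu)$.
\end{itemize}

Let $J$ be the set of vertices at distance at least $2$ from $C$, and put $\beta=w(J)$. Thus $w(N(V(C)))=s-\beta$.

\begin{claim}\label{cl-D}
$D\leq(2+O(1/\ell))(s-\beta)/\ell$.
\end{claim}

\begin{proof}
Traverse $C$ from a vertex $z$ and lift it to a path $\widetilde P$. Its ends are at distance at least $\ell$, so $w(N(\widetilde P))\geq D\ell/2$ by (e). Suppose that both lifts of $x$ lie in $N(\widetilde P)$. Then $x$ is adjacent to both ends of a portion of the traversal that has an odd number of edges. This portion has $\pi$-length at least $\ell-4$, so $\rho(z,x)\leq6$. Therefore
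\[
D\ell/2\leq s-\beta+w\bigl(N(V(C))\cap B_\rho(z,6)\bigr),
\]
and we choose $z$ by (c).
\end{proof}

\begin{claim}\label{cl-near}
Every vertex is at distance $O(\ell^{3/4})$ from $C$, and $D\geq s/\ell$.
\end{claim}

\begin{proof}
Take $z,z'$ as in (d). For a real number $r\in[11,\ell/2-2]$ put
\[
U=B_\rho(z,r),\qquad U'=B_\rho(z',\ell/2+9-r)\setminus U,\qquad X=V(F)\setminus(U\cup U').
\]
By (b), both $U$ and $U'$ induce bipartite graphs. All ends of root edges lie in $B_\rho(p,4)$. So after discarding two intervals of length $8$, we are left with a set $I$ of radii, of measure $|I|=\ell/2-O(1)$, for which no root edge joins different parts. Choose $r$ uniformly from $I$.

By (d), no vertex within distance $2$ of $C$ lies in $X$. Hence $X\subseteq J$, and every edge between $U'$ and $X$ has both ends in $J$. An edge leaves either one of the two balls with probability at most its $\pi$-length divided by $|I|$. By (a), the expected number of edges between different parts is therefore at most $D(s+\beta)/(2|I|)$. Now \eqref{eq-critical}, Fact \ref{fact-split} and Claim \ref{cl-D} yield
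\begin{equation}\label{eq-twoballs}
\frac{s^2-\E\,w(X)^2}{(\ell+1)^2}\leq(1+O(1/\ell))\frac{D(s+\beta)}{2\ell}\leq(1+O(1/\ell))\frac{s^2-\beta^2}{\ell^2}.
\end{equation}
It follows that $\E(\beta^2-w(X)^2)=O(s^2/\ell)$. Since $w(J\setminus X)^2\leq\beta^2-w(X)^2$, we get $\E\,w(J\setminus X)=O(s/\sqrt\ell)$.

Let $J'$ consist of the vertices of $J$ within distance $\ell/20$ of $C$. A vertex $x\in J'$ lies in $X$ only if $\ell/2+9-\rho(z',x)<r<\rho(z,x)$. By (d) this interval has length at most $\ell/5$, so $x\in X$ has probability at most $1/2$. Thus $w(J')=O(s/\sqrt\ell)$.

Let $h=\lceil K\ell^{3/4}\rceil$ for a large constant $K$. If some vertex $v$ is at distance $h+2$ from $C$, then $B(v,h)\subseteq J'$, while $w(B(v,h))=\Omega(K^2s/\sqrt\ell)$ by Claim \ref{cl-growth}. This is a contradiction. As $F$ is connected, all vertices are within distance $h+1$ of $C$. In particular $J=J'$ and $\beta=o(s)$, so the first inequality in \eqref{eq-twoballs} gives $D\geq s/\ell$.
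\end{proof}

Let $h_0=O(\ell^{3/4})$ be the largest distance of a vertex from $C$, and put $\mu=4h_0+3$. By (c), choose $z\in V(C)$ with $w(B_\rho(z,\mu+2))=O(\mu s/\ell)=O(\mu D)$. By (d), every vertex outside $B_\rho(z,\mu)$ lies in $B_\rho(z',\ell/2-2)$, so $F-B_\rho(z,\mu)$ is bipartite. For $x\in B_\rho(z,\mu)$, apply (e) to a lift of a $\rho$-shortest path from $z$ to $x$. Its neighborhood has at most $2w(B_\rho(z,\mu+2))$ ordinary vertices, so $x$ is at distance $O(\mu)$ from $z$. Hence $F_1=F-B(z,h)$ is bipartite for some integer $h=O(\ell^{3/4})$.

Put $\ell_0=\ell-2h$. Let $\chi\colon V(F_1)\to\{0,1\}$ be a proper coloring, and let $S_c$ be the set of vertices of color $c$ at distance $h+1$ from $z$. A path in $F_1$ from $S_0$ to $S_1$ extends through $z$ to an odd closed walk, so it has at least $\ell_0-2$ edges. Define
\[
f(v)=\min\{1+\operatorname{dist}_{F_1}(v,S_0),\ \ell_0-2+\chi(v)\}\qquad(v\in V(F_1)).
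\]
Then $f$ changes by exactly $1$ along each edge of $F_1$, equals $1$ on $S_0$, and equals $\ell_0-1$ on $S_1$. For $v\in B(z,h)$, let $f(v)\in\{0,1\}$ be the parity of $h-\operatorname{dist}(z,v)$. The level sets of $f$ form an $\ell_0$-layering.
\end{proof}

\begin{lem}\label{lem-exact}
Let $F$ be a critical rooted graph of odd girth at least $\ell$. Then there is $\alpha\geq0$ with $s\geq\Lambda\sqrt{\gamma(F)}+\alpha$ such that deleting at most $\alpha^2$ non-root edges leaves a graph with an $\ell$-layering.
\end{lem}

\begin{proof}
Adding an edge between two components changes neither the odd girth nor any value $\gamma(X)$. So we may assume that $F$ is connected. Let $U_i$, $i\in\mathbb Z_{\ell_0}$, be the layering from Lemma \ref{lem-coarse}, and put $\omega=\sqrt{\gamma(F)}\geq s/(\ell+1)$.

For all but three $i$, no root edge joins $U_i$ to $U_{i+1}$. For these $i$ we have $w(U_i)w(U_{i+1})\geq e(U_i,U_{i+1})\geq\omega^2$, and so $w(U_i)+w(U_{i+1})\geq2\omega$. On the other hand, the sum of $w(U_i)+w(U_{i+1})$ over all $i$ is $2s\leq(2+o(1))\ell_0\omega$. Hence for all but $o(\ell)$ indices $i$, both $U_i$ and $U_{i+1}$ have size $(1+o(1))\omega$, and only $o(\omega^2)$ pairs between them are non-adjacent.

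We can therefore find $\ell/10$ disjoint runs of seven consecutive classes that meet no root edge and in which all consecutive pairs have this property. Call $v$ {\it light} if $d(v)\leq1.8\omega$, and {\it heavy} otherwise. Choose the run whose five inner classes contain the fewest light vertices, say $\alpha$, and label it $U_0,\ldots,U_6$. Then $\alpha=o(\omega)$, and at least $\alpha\ell/10$ light ordinary vertices have no neighbor in $R$. Obtain $F'$ by deleting all edges between light vertices of $U_1\cup\cdots\cup U_5$. At most $\alpha^2$ edges are deleted.

The {\it winding number} $\operatorname{wn}(Q)$ of a closed walk $Q$ is the number of steps from a class to the next one, minus the number of steps to the previous one, divided by $\ell_0$. It has the same parity as the length $|Q|$.

\begin{claim}\label{cl-wind}
Every closed walk $Q$ in $F'$ satisfies $|Q|\geq\ell\operatorname{wn}(Q)$.
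\end{claim}

\begin{proof}
A heavy vertex of $U_i$, $1\leq i\leq5$, has at least $(0.8-o(1))\omega$ neighbors in each of $U_{i-1}$ and $U_{i+1}$. Write $c(v)=i$ for $v\in U_i$. It follows that heavy vertices $u\in U_1\cup U_2$ and $v\in U_4\cup U_5$ are joined in $F'$ by a path of length $c(v)-c(u)$ through consecutive classes.

We may assume that $j=\operatorname{wn}(Q)\geq1$. Repeat $Q$ infinitely in both directions and lift the class indices to integer heights. For each integer $i$, consider the steps by which the walk first reaches the heights $i\ell_0+2$ and $i\ell_0+5$. Each of these edges has a heavy end. Choose such ends $u_i$ and $v_i$, periodically with period $j$. They occur in the order $\ldots,u_i,v_i,u_{i+1},\ldots$.

The portion from $u_i$ to $v_i$ has at least $c(v_i)-c(u_i)$ steps. The portion from $v_i$ to $u_{i+1}$, followed by the path above from $u_{i+1}$ to $v_i$, is a closed walk of winding number $1$. This closed walk is odd, so the portion has at least $\ell-c(v_i)+c(u_{i+1})$ steps. Summing over one period gives $|Q|\geq j\ell$.
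\end{proof}

Put $\theta(uv)=1$ for a step from $U_{\ell_0-1}$ to $U_0$, $\theta(uv)=-1$ for the reverse step, and $\theta(uv)=0$ otherwise. Give the step $uv$ the cost $1-\ell\theta(uv)$. By Claim \ref{cl-wind}, each closed walk in $F'$ has nonnegative even cost. Let $\phi(v)$ be the least cost of a walk to $v$ from a fixed vertex of its component. For every edge $uv$, the integer $\phi(v)-\phi(u)+\ell\theta(uv)$ is odd and lies in $[-1,1]$. Thus $\phi$ modulo $\ell$ defines an $\ell$-layering of $F'$.

Finally, $\omega'=\sqrt{\gamma(F')}$ satisfies $\omega'\geq\omega-\alpha^2/\omega=\omega-o(\alpha)$, so light vertices have $d(v)\leq1.9\omega'$. Lemma \ref{lem-layers} (ii) gives
\[
s\geq\Lambda\omega-o(\alpha\ell)+\frac{\alpha\ell}{40000}\geq\Lambda\omega+\alpha . \qedhere
\]
\end{proof}

\section{The Proof of Theorem \ref{thm-girth}}

We prove Theorem \ref{thm-girth} together with its rooted version.

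\begin{thm}\label{thm-rooted}
Let $k=2$ or $k\geq k_0$. Let $F$ be a rooted graph with $R\neq\emptyset$ and odd girth at least $2k+1$, such that $F-R$ has odd girth at least $2k+3$. Then
\[
\gamma(F)\leq\frac{s^2}{4k(k-1)} .
\]
Moreover, if $k$ is fixed and equality holds asymptotically along a sequence of such graphs, then deleting $o(s)$ ordinary vertices and $o(s^2)$ non-root edges leaves a graph with a $(2k+1)$-layering.
\end{thm}

\begin{proof}[Proof of Theorems \ref{thm-girth} and \ref{thm-rooted}]
We distinguish two cases.

\vspace{5pt}
{\bf\noindent Case 1.} $k\geq k_0$.

Here we use only that the odd girth is at least $\ell$, and we allow $R=\emptyset$. A graph with $\gamma(F)>s^2/\Lambda^2$ and with $s$ minimal is critical, since $\Lambda\leq\ell$. This contradicts Lemma \ref{lem-exact}, so both upper bounds hold.

Now let $\gamma(F)\geq(\Lambda^{-2}-\xi)s^2$, where $\xi>0$ and $\xi\to0$. Choose $X$ to maximize $\gamma(X)-(\Lambda^{-2}-\sqrt\xi)w(X)^2$. Comparing with $X=V(F)$ and using $\gamma(X)\leq w(X)^2/\Lambda^2$, we obtain $w(X)^2\geq(1-\sqrt\xi)s^2$. By maximality, $F[X\cup R]$ is critical and $\gamma(X)\geq(\Lambda^{-2}-\sqrt\xi)w(X)^2$. Hence Lemma \ref{lem-exact} applies to this graph with $\alpha=o(s)$.

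\vspace{5pt}
{\bf\noindent Case 2.} $k=2$.

We use the standard bound $\gamma_2\leq n^2/16$ for triangle-free graphs on $n$ vertices (see \cite{EFPS}). To recall why it holds, if there are $e$ edges then some neighborhood meets at least $4e^2/n^2$ of them, and $e-4e^2/n^2\leq n^2/16$.

Let $T$ be the set of ordinary vertices with a neighbor in $R$, and let $M$ be the set of the other ordinary vertices. Let $A$ be a largest set of the form $N(v)\cap M$ with $v\in T$, or $A=\emptyset$ if $T=\emptyset$. Put $z=|T|+|A|$ and $y=s-z$. As $F[T\cup R]$ is bipartite, Fact \ref{fact-split} gives
\[
\gamma(F)\leq\tfrac12e(T,M)+\gamma(M)\leq\tfrac12|T||A|+\gamma(M)\leq z^2/8+\gamma(M).
\]
Since $F-R$ has odd girth at least $7$, the sets $A$ and $A'=N(A)\cap M$ are disjoint and independent. Put $u=|M\setminus(A\cup A')|$. Then
\[
\gamma(M)\leq\tfrac12(y-u)u+u^2/16\leq y^2/7 .
\]
If $y\leq7z$, it follows that $\gamma(F)\leq s^2/8-yz/8$. If $y>7z$, then $\gamma(F)\leq s^2/512+s^2/16$. This proves the bound.

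Asymptotic equality forces $y=o(s)$ and $e(T,A)=(1/4-o(1))s^2$. Delete $M\setminus A$ and the $o(s)$ vertices of $T$ adjacent to at most half of $A$. Any two remaining vertices of $T$ have a common neighbor, so they are non-adjacent. What remains of $\{p\}$, $N(p)\cap T$, $A$, $N(q)\cap T$, $\{q\}$ is a $5$-layering.
\end{proof}

\section{The Proof of Theorem \ref{thm-main}}\label{sec-main}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Fix $k$ and suppose that no $g_0,\delta$ work. Then there is a sequence of $n$-vertex $C_{2k+1}$-free graphs $G$ and integers $g\leq\gamma_2(G)$, with $g\to\infty$ and $g=o(n^2)$, such that
\begin{equation}\label{eq-assume}
e(G)\geq e(H_k(n,a,b))\ \text{ and }\ G\not\cong H_k(n,a,b)\quad\text{for all admissible $(a,b)$ with }ab\geq g .
\end{equation}
Asymptotic notation now refers to this sequence, and constants may depend on $k$. Put
\[
\sigma=2\sqrt{k(k-1)g},\qquad a_0=\frac{\sigma}{2k},\qquad b_0=\frac{\sigma}{2k-2},\qquad\eta=(\sigma/n)^{1/4}.
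\]
Thus $a_0b_0=g$, $\sigma\to\infty$ and $\eta\to0$. Taking $(a,b)=(\lceil a_0\rceil,\lceil b_0\rceil)$ in \eqref{eq-assume} gives
\begin{equation}\label{eq-lower}
e(G)\geq n^2/4-(1+o(1))\sigma n/2 .
\end{equation}

Let $L$ be the set of vertices of degree less than $(1/2-\eta)n$. Then $|L|\leq2\sigma/\eta=2\eta^3n$. Otherwise we could delete $h=\lceil2\sigma/\eta\rceil$ of them, and Theorem \ref{thm-FG} would give $e(G)\leq n^2/4-h\eta n+h^2/4$, contradicting \eqref{eq-lower}.

The graph $G-L$ has minimum degree at least $(1/2-2\eta)n$. In particular it has a cycle longer than $2k+1$, so it is bipartite by Theorem \ref{thm-BFG}. Its sides $P_0,Q_0$ have sizes within $2\eta n$ of $n/2$, and each of its vertices has at most $4\eta n$ non-neighbors on the other side. Any vertex of $P_0$ is joined to any vertex of $Q_0$ by a path of length $2k-1$ in $G-L$, so no vertex has neighbors in both sets. Extend $(P_0,Q_0)$ to a partition $(P,Q)$ of $V(G)$ in which every edge inside a part lies within $L$.

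Let $\bar d(v)$ count the non-neighbors of $v$ in $Q_0$ if $v\in P$, and in $P_0$ if $v\in Q$. Then $e(G)\leq n^2/4-\sum_{v\in L}\bar d(v)+|L|^2$. Since $|L|^2=o(\sigma n)$, we obtain
\begin{equation}\label{eq-missing}
\sum_{v\in L}\bar d(v)\leq(1+o(1))\sigma n/2 .
\end{equation}
Call $v$ {\it good} if $\bar d(v)\leq n/(100k)$, and let $P^*,Q^*$ be the sets of good vertices in $P,Q$. All vertices outside $L$ are good, so only $O(\sigma)$ vertices are not good.

Call an edge {\it thick} if it lies in a copy of $K_{10k,10k}$, and {\it thin} otherwise. A walk is thick if all its edges are. Any $10k$ vertices of $P^*$ have at least $n/4$ common neighbors. So if a vertex has at least $10k$ neighbors in $P^*$, then its edges to $P^*$ are thick, and likewise for $Q^*$. Two good vertices are thus joined by a thick walk of length $2$ if they are on the same side, and of length $3$ otherwise.

\begin{claim}\label{cl-thick}
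Every odd closed walk of length at most $2k+1$ uses at least three thin edges. Moreover, $G$ has $o(\sigma^2)$ thin edges.
\end{claim}

\begin{proof}
Such a walk contains an odd cycle of length at most $2k+1$. If this cycle had a thick edge, we could replace it by a suitable odd path inside a $K_{10k,10k}$ and obtain a $C_{2k+1}$. This proves the first assertion.

In particular $P^*$ and $Q^*$ are independent, so all edges between good vertices are thick. Every other vertex sends at most $20k$ thin edges to good vertices. The thin edges among the $O(\sigma)$ remaining vertices form a $K_{10k,10k}$-free graph, so there are $o(\sigma^2)$ of them.
\end{proof}

\begin{claim}\label{cl-approx}
There are disjoint sets $X_1,\ldots,X_m$ of vertices that are not good, containing all but $o(\sigma)$ such vertices, with the following properties.
\begin{itemize}
\item[(i)] $|X_i|=(1+o(1))a_0$ for odd $i$, and $|X_i|=(1+o(1))b_0$ for even $i$.
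\item[(ii)] If $|i-j|=1$, each vertex of $X_i$ is adjacent to all but $o(\sigma)$ vertices of $X_j$.
\item[(iii)] Each vertex of $X_1$ has at least $(1-o(1))b_0$ neighbors in $P^*$, and each vertex of $X_m$ has at least $(1-o(1))b_0$ neighbors in $Q^*$.
\end{itemize}
\end{claim}

\begin{proof}
We work in the spanning subgraph $G_1$ formed by the thick edges. It has odd girth at least $2k+3$, satisfies \eqref{eq-lower}, and has $\gamma_2(G_1)\geq g-o(\sigma^2)$.

Choose $y\in Q_0$ uniformly at random. Let $P'$ consist of $P_0$ and those vertices of $P\cap L$ that are adjacent to $y$ and have more than $5\eta n$ neighbors in $Q_0$. Define $Q'$ symmetrically, and put $S=V(G)\setminus(P'\cup Q')$. A vertex $v\in L$ lies in $S$ with probability at most $(2+o(1))\bar d(v)/n$. By \eqref{eq-missing}, we can fix a choice with $|S|\leq(1+o(1))\sigma$.

Any two vertices of $P'$ have a common neighbor, and so do any two vertices of $Q'$. Every vertex of $P'$ is joined to every vertex of $Q'$ by a walk of length $3$. Obtain $F$ from $G_1$ by identifying the independent sets $P'$ and $Q'$ to single vertices $p$ and $q$. A shortest odd cycle of $F$ that contains both $p$ and $q$ uses the edge $pq$. Hence a shortest odd cycle of $F$ yields an odd closed walk in $G_1$ with at most two more edges. So $F$ is a rooted graph satisfying the hypotheses of Theorem \ref{thm-rooted}, and $\gamma(F)\geq\gamma_2(G_1)\geq(1-o(1))g$.

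It follows that $|S|=(1+o(1))\sigma$ and that equality holds asymptotically in Theorem \ref{thm-rooted}. The deletions in that theorem reduce $\gamma$ by $o(\sigma^2)$. By Lemma \ref{lem-layers} (iii), the layering that remains has classes $X_1,\ldots,X_m$ that satisfy (i) and cover all but $o(\sigma)$ vertices of $S$. No root edge at these classes was deleted. Hence the only edges between them and $P'\cup Q'$ join $X_1$ to $P'$ or $X_m$ to $Q'$. Also $e(X_i,X_{i+1})\geq(1-o(1))g$ for $1\leq i<m$, since deleting these edges makes the layered graph bipartite.

Color $P',Q',X_m,\ldots,X_2$ alternately and give each vertex of $X_1$ its better color. Color each other vertex of $S$ so that its edges to $P'\cup Q'$ are not monochromatic. This shows that
\[
g\leq\sum_{v\in X_1}\min\{\deg(v,P'),|X_2|\}+o(\sigma^2),
\]
and a symmetric inequality holds for $X_m$. After removing $o(\sigma)$ vertices from the sets $X_i$, we therefore have (ii), and also (iii) with $P',Q'$ in place of $P^*,Q^*$.

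Put $r_1=|N(X_1)\cap P'|$ and $r_2=|N(X_m)\cap Q'|$. An edge between these two sets would give a closed walk of length $2k+1$. So the number $M$ of non-adjacent pairs in $P'\times Q'$ is at least $r_1r_2$. Counting the edges of $G_1$ and using \eqref{eq-lower}, we get
\[
r_1r_2\leq M\leq|X_1|r_1+|X_m|r_2+o(\sigma n).
\]
Thus $(r_1-|X_m|)(r_2-|X_1|)=o(\sigma n)$. Both factors are $\Omega(\sigma)$, because $b_0/a_0=k/(k-1)$. Hence $r_1,r_2=o(n)$ and $M=o(\sigma n)$. It follows that no vertex of any $X_i$ is good, and that all but $o(\sigma)$ vertices of $P'\cup Q'$ are good. This completes the proof.
\end{proof}

We return to $G$ and put $X_0=P^*$ and $X_{2k}=Q^*$. For $1\leq i\leq m$, say that $v$ {\it leans on} $X_i$ if $\deg(v,X_i)\geq\frac23|X_i|$. For $i\in\{0,2k\}$, say that $v$ leans on $X_i$ if $\deg(v,X_i)\geq10k$. If $v$ leans on $X_i$, then its edges to $X_i$ are thick. For $1\leq i\leq m$ this is because, by Claim \ref{cl-approx} (ii), $v$ and any $10k-1$ vertices of a neighboring set among $X_1,\ldots,X_m$ have $\Omega(\sigma)$ common neighbors in $X_i$. Define
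\begin{align*}
V_i&=\{v\colon v\text{ leans on }X_{i-1}\text{ and on }X_{i+1}\}\qquad(1\leq i\leq m),\\
V_0&=\{v\colon v\text{ leans on }X_{2k}\text{ and has no neighbor in }V_{m-1}\},\\
V_{2k}&=\{v\colon v\text{ leans on }X_0\text{ and has no neighbor in }V_2\},
\end{align*}
and let $W$ be the set of all other vertices. Indices are read modulo $2k+1$.

\begin{claim}\label{cl-classes}
The sets $V_0,\ldots,V_{2k}$ form a $(2k+1)$-layering of $G-W$, and $X_i\subseteq V_i$ for all $i$. Each $v\in W$ has a {\it type} $i$ such that all its neighbors in $X_0\cup\cdots\cup X_{2k}$ lie in $X_{i-1}\cup X_{i+1}$.
\end{claim}

\begin{proof}
Clearly $X_j\subseteq V_j$ for $1\leq j\leq m$. A vertex of such a $V_j$ has a thick walk of length $j$ to $X_0$ and one of length $2k-j$ to $X_{2k}$. Two vertices leaning on the same $X_j$, $1\leq j\leq m$, have a common neighbor there. Hence $u\in V_i$ and $v\in V_j$ are joined by thick walks of the following lengths.
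\begin{itemize}
\item[(W1)] For $1\leq i\leq j\leq m$: length $j-i$ if $j-i\geq2$, and length $j-i+2$ otherwise.
\item[(W2)] For $0\leq i\leq j\leq m$ with $j\geq1$: length $2k+3-(j-i)$.
\item[(W3)] For $i=0$: length $j+4$ if $0\leq j\leq m$, and length $5$ if $j=2k$.
\end{itemize}
In addition, every $u\in X_0$ is joined to every $v\in V_j$, $1\leq j\leq m$, by a thick walk of length $j+2$. Taking $j=m-1$, Claim \ref{cl-thick} shows that $X_0\subseteq V_0$. All these statements remain true under the symmetry $i\mapsto2k-i$, which we use below.

A vertex in $V_i\cap V_j$ with $i<j$ would give a thick odd closed walk of length at most $2k+1$. For $j\leq m$ and even $j-i$ use (W2), and in the other cases use (W1) or (W3). The only exception is $(i,j)=(0,m)$, which the definition of $V_0$ excludes.

The ends of an edge within a class, or between non-consecutive classes, would be joined by a thick even walk of length at most $2k$. For odd $j-i\geq3$ use (W2), and for even $j-i$ use (W1) or (W3). The only exception is $(i,j)=(0,m-1)$, which the definition of $V_0$ again excludes. By Claim \ref{cl-thick}, we have a layering.

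Finally let $u\in X_i$ and $u'\in X_j$, where $0\leq i<j\leq2k$. If $j-i$ is odd and at most $m-2$, or if $j-i$ is even and at least $4$, then $u$ and $u'$ are joined by a thick odd walk of length at most $2k-1$. They then have no common neighbor, by Claim \ref{cl-thick}. So the indices of the sets $X_i$ in which $v$ has neighbors differ pairwise by $\pm2$ modulo $2k+1$. As $2k+1\geq5$, there are at most two of them.
\end{proof}

In particular $|W|=o(\sigma)$, and $x_i:=|V_i|=(1+o(1))|X_i|$ for $1\leq i\leq m$. Put
\[
s=|W|+\sum_{i=1}^mx_i,\qquad Y_1=N(V_1)\cap V_0,\qquad Y_2=N(V_m)\cap V_{2k},\qquad y_i=|Y_i| .
\]
By (W1), any vertex of $V_1$ is joined to any vertex of $V_m$ by a path through $X_2,\ldots,X_{m-1}$. An edge between $Y_1$ and $Y_2$ would complete a $C_{2k+1}$, so there is none.

Define $\lambda_0=\lambda_m=0$, and $\lambda_{2j-1}=k-j$ and $\lambda_{2j}=j$ for $1\leq j\leq k-1$. Then $\lambda_{i-1}+\lambda_i$ equals $k-1$ for odd $i$ and $k$ for even $i$. Note also that $(k-1)b_0=ka_0=\sigma/2$.

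\begin{claim}\label{cl-cuts}
There are numbers $\tau_0,\ldots,\tau_m\geq0$, each $O(\sigma|W|)$, such that
\[
g\leq x_1y_1+\tau_0,\qquad g\leq x_my_2+\tau_m,\qquad g\leq x_jx_{j+1}+\tau_j\quad(1\leq j<m),
\]
and $\sum\lambda_j\tau_j\leq(1/3+o(1))\sigma|W|$.
\end{claim}

\begin{proof}
For $0\leq j\leq m$, color $G-W$ so that only the edges between $V_j$ and $V_{j+1}$ are monochromatic. Give each $v\in W$ the color that is better with respect to $X_0\cup\cdots\cup X_{2k}$, and let $\tau_j$ count the monochromatic edges meeting $W$. A vertex $v$ of type $i$ contributes $o(\sigma)$ to $\tau_j$ unless $j\in\{i-1,i\}$. In that case it contributes at most
\[
\min\{\deg(v,X_{i-1}),\deg(v,X_{i+1})\}+o(\sigma)=O(\sigma).
\]
If $i\in\{0,2k\}$, the corresponding weight $\lambda_j$ is zero. If $1\leq i\leq m$, then $v$ fails to lean on one of the two sets. The minimum is then at most $(2/3+o(1))b_0$ for odd $i$ and at most $(2/3+o(1))a_0$ for even $i$. Multiplying by $\lambda_{i-1}+\lambda_i$ gives $(1/3+o(1))\sigma$.
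\end{proof}

We now compare the class sizes with an exactly alternating sequence. Put $a_1=x_1$ and $b_1=g/a_1=(1+o(1))b_0$. Let $\xi_i=x_i-a_1$ for odd $i$ and $\xi_i=x_i-b_1$ for even $i$, and put
\[
\zeta=|W|+\sum_{i=1}^m|\xi_i|=o(\sigma),\qquad\nu=s-ka_1-(k-1)b_1=|W|+\sum_{i=1}^m\xi_i .
\]

\begin{claim}\label{cl-edges}
$e(G)\leq\lfloor(n-s)^2/4\rfloor+2kg-b_1^2+O(\sigma\zeta)$.
\end{claim}

\begin{proof}
Suppose that $v\in W$ leans on $X_0$. Since $v\notin V_{2k}$, it has a neighbor in $V_2$, and so it has a path of length $m-1$ through $V_2,X_3,\ldots,X_m$ to some $x\in X_m$. As $G$ is $C_{2k+1}$-free, there is no edge between $N(v)\cap X_0$ and $N(x)\cap X_{2k}$. The latter is a subset of $Y_2$ of size at least $b_0/2$.

Let $z_1$ be the maximum of $\deg(v,X_0\setminus Y_1)$ over such $v$, or $0$ if there is none, and define $z_2$ symmetrically. Then $V_0\times V_{2k}$ contains at least $y_1y_2+(z_1+z_2)b_0/2$ non-adjacent pairs. Each vertex of $W$ has degree at most $y_1+y_2+z_1+z_2+O(\sigma)$. Since $|W|\leq b_0/2$, we obtain
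\[
e(G)\leq\left\lfloor\frac{(n-s)^2}{4}\right\rfloor+\sum_{j=1}^{m-1}x_jx_{j+1}+\bigl[(x_1+|W|)y_1+(x_m+|W|)y_2-y_1y_2\bigr]+O(\sigma|W|).
\]
The sum equals $(2k-2)g+O(\sigma\zeta)$. By Claim \ref{cl-cuts} we have $y_1,y_2\geq b_1-O(\zeta)$. In this range the expression in brackets decreases in each of $y_1$ and $y_2$, because $b_0/a_0=k/(k-1)$. Hence it is at most $2g-b_1^2+O(\sigma\zeta)$.
\end{proof}

\begin{claim}\label{cl-ridge}
$\nu\geq c\zeta$ for some constant $c>0$.
\end{claim}

\begin{proof}
For $1\leq j<m$ put $\Delta_j=x_jx_{j+1}-g$, and let $\Gamma=\sum_{j=1}^{m-1}\lambda_j(\Delta_j+\tau_j)$. By Claim \ref{cl-cuts} each $\Delta_j+\tau_j$ is nonnegative, so $\sum|\Delta_j|=O(\Gamma+\sigma|W|)$. We have $\xi_1=0$, and the identity $x_{j+1}=(g+\Delta_j)/x_j$ gives $|\xi_{j+1}|=O(|\xi_j|+|\Delta_j|/\sigma)$. Thus $\sigma\zeta=O(\Gamma+\sigma|W|)$.

Expanding the products, we find
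\[
\sum_j\lambda_j\Delta_j=(k-1)b_1\sum_{i\text{ odd}}\xi_i+ka_1\sum_{i\text{ even}}\xi_i+O(\zeta^2)=\frac\sigma2\sum_i\xi_i+o(\sigma\zeta).
\]
By Claim \ref{cl-cuts} again,
\[
\frac{\sigma\nu}{2}=\frac{\sigma|W|}{2}+\Gamma-\sum_j\lambda_j\tau_j+o(\sigma\zeta)\geq\Gamma+\frac{\sigma|W|}{6}-o(\sigma\zeta)=\Omega(\sigma\zeta). \qedhere
\]
\end{proof}

We finish by distinguishing two cases.

\vspace{5pt}
{\bf\noindent Case 1.} $\zeta\geq1/2$.

Let $K$ be a large constant. Since $k$ and $k-1$ are coprime, there are integers $a,b$ with $ka+(k-1)b=s$ such that $\theta=b_1-b$ satisfies $K\zeta\leq\theta<K\zeta+k$. Then $a=a_1+((k-1)\theta+\nu)/k$, and the pair $(a,b)$ is admissible. Using $(k-1)b_1-ka_1=o(\sigma)$ and Claim \ref{cl-ridge}, we get
\[
k(ab-g)=\nu b_1+\theta\bigl((k-1)b_1-ka_1\bigr)-\theta\bigl((k-1)\theta+\nu\bigr)=\nu b_1+o(\sigma\zeta)>0 .
\]
Also $b_1^2-b^2\geq K\zeta b_1$. So \eqref{eq-H} gives
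\[
e(H_k(n,a,b))\geq\lfloor(n-s)^2/4\rfloor+2kg-b_1^2+K\zeta b_1 .
\]
For large $K$ this exceeds the bound in Claim \ref{cl-edges}, contradicting \eqref{eq-assume}.

\vspace{5pt}
{\bf\noindent Case 2.} $\zeta<1/2$.

Now $W=\emptyset$ and every $\tau_j$ is zero. All $x_i$ of odd index equal $a:=a_1$, and all those of even index equal the integer $b$ nearest to $b_1$. Claim \ref{cl-cuts} gives $ab\geq g$, so $b=\lceil b_1\rceil$, and it also gives $y_1,y_2\geq b$. As $b>a$,
\[
e(G)\leq|V_0||V_{2k}|+(2k-2)ab+ay_1+ay_2-y_1y_2\leq e(H_k(n,a,b)).
\]
Equality requires that $y_1=y_2=b$, that $|V_0|$ and $|V_{2k}|$ differ by at most one, and that all counted edges are present. In that case $G\cong H_k(n,a,b)$. This contradicts \eqref{eq-assume} and proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-KRS}]
Let $Cn\leq n^2/4-e(G)\leq\delta'n^2$, where $C$ is large and $\delta'$ is small in terms of $k$. Then $n$ is large. If $\gamma_2(G)<g_0$, take $G^*=H_k(n,a,a)$ with $a=\lceil\sqrt{g_0}\rceil$, which has $n^2/4-O(n)$ edges. If $g_0\leq\gamma_2(G)\leq\delta n^2$, apply Theorem \ref{thm-main} with $g=\gamma_2(G)$.

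It remains to exclude $\gamma_2(G)>\delta n^2$. An admissible pair has $2\sqrt{k(k-1)ab}\leq s\leq n/3$, so \eqref{eq-H} gives
\[
e(H_k(n,a,b))\leq\frac{(n-s)^2}{4}+\frac{s^2}{2}\leq\frac{n^2}{4}-\frac{sn}{4}.
\]
Theorem \ref{thm-main} with $g=\lfloor\delta n^2\rfloor$ would then give $n^2/4-e(G)>\delta'n^2$.
\end{proof}

\section{The Proof of Theorem \ref{thm-counter}}

\begin{proof}[Proof of Theorem \ref{thm-counter}]
Let $k\geq3$, put $s=4k(k-1)$, and let $n$ be large. Delete an edge $u_0u_m$ from $T_2(n-s)$ and add new vertices $u_1,\ldots,u_{m-1}$. For $1\leq i\leq m$, place a copy of $K_{2k}$ on $u_{i-1}$, $u_i$ and $2k-2$ further new vertices. Exactly $s$ vertices have been added. Call the resulting graph $G$.

A cycle that lies neither in one clique nor in the bipartite part passes through all the cliques, and it contains a path from $u_0$ to $u_m$ in the bipartite part. Its length is at least $m+3=2k+2$. Hence $G$ is $C_{2k+1}$-free, and
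\[
e(G)\geq\frac{n^2}{4}-\frac{sn}{2},\qquad\gamma_2(G)\geq(2k-1)k(k-1).
\]
Let $G^*$ have $n$ vertices and $e(G^*)\geq e(G)$. We show that $\gamma_2(G^*)<\gamma_2(G)$ for both types of graph allowed in Conjecture \ref{conj-RWWY}.

\vspace{5pt}
{\bf\noindent Case 1.} $G^*\in\mathcal G(n,k)$.

Let the complete bipartite block have $n-s'$ vertices. The orders $r\leq2k$ of the other blocks satisfy $\sum(r-1)\leq s'$. Thus $e(G^*)\leq(n-s')^2/4+ks'$, which forces $s'\leq s$. Since $\gamma_2(K_r)=\lfloor(r-1)^2/4\rfloor\leq\frac{k(k-1)}{2k-1}(r-1)$ and $s<(2k-1)^2$, we get $\gamma_2(G^*)<(2k-1)k(k-1)$.

\vspace{5pt}
{\bf\noindent Case 2.} $G^*$ is a $C_{2k+3}$-blowup.

Some edge has degree sum at least $4e(G^*)/n\geq n-2s$. So the class sizes can be listed in cyclic order as $y_1,x_1,\ldots,x_m,y_2,z_1,z_2$, with $\sum x_i\leq2s$. Then
\[
e(G^*)=(y_1+z_1)(y_2+z_2)-y_1y_2+x_1y_1+x_my_2+O(1).
\]
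It follows that both factors in the first product are $n/2+O(\sqrt n)$, and that $y_1y_2=O(n)$. By symmetry assume $y_1=O(\sqrt n)$. Since $y_2\leq n/2+O(\sqrt n)$, we obtain
\[
e(G^*)\leq\frac{n^2}{4}-\frac n2\bigl(x_1+\cdots+x_{m-1}+\min\{x_m,y_1\}\bigr)+O(\sqrt n).
\]
So some $m$ consecutive classes have total size at most $s$. By Facts \ref{fact-blowup} and \ref{fact-path},
\[
\gamma_2(G^*)\leq\frac{s^2}{4k(k-1)}=4k(k-1)<(2k-1)k(k-1). \qedhere
\]
\end{proof}

\section{Concluding remarks}

We have not proved Conjecture \ref{conj-KRS} for $3\leq k<k_0$, and we have not computed $k_0$. Section \ref{sec-main} uses the restriction on $k$ only through Theorem \ref{thm-rooted}. The following statement would therefore give Theorem \ref{thm-main} and Conjecture \ref{conj-KRS} in full.

\begin{conj}
Theorem \ref{thm-rooted} holds for every $k\geq2$.
\end{conj}

For $k=2$ and $k\geq k_0$, only boundedly many values $g\leq\delta n^2$ are covered by neither Theorem \ref{thm-RWWY} nor Theorem \ref{thm-main}. Theorem \ref{thm-counter} shows that for $k\geq3$ blowups and attached cliques do not account for all values of $g$. It would be interesting to find the extremal graphs in this bounded range, and to decide Conjecture \ref{conj-RWWY} for $k=2$.

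\end{document}
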